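\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rs}{\mathbb{R}^d_*}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\cosec}{cosec}

\begin{document}

\title{The heavy-tailed Lamperti problem in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
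\maketitle

\begin{abstract}
We classify as recurrent or transient the Markov chains on $\R^d$ whose increments have tails of exponent $\alpha\in(1,2)$ and mean of the critical order $|x|^{1-\alpha}$, when the drift and the angular distribution of the long jumps are H\"older functions of the direction of the current position $x$. No symmetry is assumed, and the angular distributions may be singular. The chain is recurrent if and only if an explicit function on the sphere has non-positive average under an invariant measure. In every recurrent case, including the critical one, we obtain exact tail asymptotics for passage times. As an application, a zero-drift chain in dimension $d\geq3$ whose tails are mixed from $d-1$ fixed tails is transient, provided that these are symmetric or that $\alpha\leq3/2$. With $d$ tails it can be recurrent.
\end{abstract}

\section{Introduction}

A Markov chain $\xi_n$ whose drift
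\[ \mu(x):=\E[\xi_{n+1}-\xi_n\mid \xi_n=x] \]
vanishes at infinity lies near the border between recurrence and transience. Deciding on which side it falls is \emph{Lamperti's problem}. On the half line, with finite variances, the critical drift has order $1/x$ \cite{lamp1,lamp3}, and there is an extensive theory \cite{dkw,mpow}. Georgiou, Menshikov, Petritis and Wade \cite{gmpw} treated chains on $\R_+$ and $\R$ whose increments have tails of order $y^{-\alpha}$, $1<\alpha<2$. They showed that the critical drift has order $|x|^{1-\alpha}$, computed the thresholds, and found the critical exponent for moments of passage times. Beyond the line they analysed one family of planar martingales, whose jumps are purely radial or purely transverse.

Here we solve the problem in $\R^d$ for general direction-dependent tails and drift. Informally, suppose that from a distant point $x$ in direction $u$ the increment $\theta$ satisfies
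\[ \Pr\bigl[\,|\theta|>y,\ \theta/|\theta|\in\ud v\,\bigr]\approx y^{-\alpha}\sigma_u(\ud v),\qquad \mu(x)\approx|x|^{1-\alpha}b(u). \]
With $\angle(u,v)\in[0,\pi]$ the angle between $u$ and $v$, put
\begin{equation}\label{eq:Lambda}
\Lambda(u):=b(u)\cdot u+\pi\cosec(\pi\alpha)\int\cos\bigl(\alpha\angle(u,v)\bigr)\,\sigma_u(\ud v).
\end{equation}
The pair $(\sigma,b)$ determines a probability measure $\rho$ on the sphere, and the chain is recurrent if and only if $\chi:=\int\Lambda\,\ud\rho\leq0$ (Theorem~\ref{thm:class}). The time $\tau$ needed to reach a large ball satisfies
\[ \Pr_x[\tau>n]\sim C_\star V(x)\,n^{-\nu^\star/\alpha}\ \text{ if }\chi<0,\qquad
\Pr_x[\tau>n]\sim\frac{\alpha V(x)}{\log n}\ \text{ if }\chi=0, \]
where $V$ is harmonic for the killed chain (Theorem~\ref{thm:tail}). The critical case and the exact asymptotics go beyond \cite{gmpw} even on the line. If $\chi>0$, the chain escapes to infinity while its direction keeps exploring the whole sphere (Theorem~\ref{thm:angle}).

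The Lyapunov functions in \cite{gmpw} are powers of $|x|$. In $\R^d$ these decide the question only if $\Lambda$ has a constant sign, which can fail even for a spatially homogeneous random walk. We construct Lyapunov functions by solving non-local equations on the sphere. The kernels of these equations may have atoms that rotate with the position, as they do in the planar example of \cite{gmpw}.

Although $\rho$ is not explicit in general, the sign of $\chi$ can often be found. We show by a topological argument that a zero-drift chain is transient whenever the $\sigma_u$ are combinations of $d-1$ fixed measures, provided that these are symmetric or that $\alpha\leq3/2$ (Theorem~\ref{thm:few}). This is a heavy-tailed counterpart of results of Peres, Popov and Sousi \cite{pps} and of Eldan, Nazarov and Peres \cite{enp}.

Other earlier work includes the transient martingales on $\R$ of Rogozin and Foss \cite{rf}, the walks on complexes of half lines of \cite{mpew}, and the finite-variance walks in $\R^d$ of \cite{gmmw}. Sandri\'c gave sufficient conditions for recurrence and transience of stable-like chains on $\R$ and of L\'evy-type processes \cite{san1,san2,san3}. Self-similar scaling limits of chains on the half line, possibly with finitely many types, are obtained in \cite{bk,hs}. Several of our ideas have antecedents. Averaging a logarithmic drift over the sphere goes back to Khasminskii \cite{khas}, and the family of eigenvalues in Section~\ref{sec:lyap} is an analogue of the moment Lyapunov exponent \cite{arnold}; see \cite{acgz} for the corresponding structure of self-similar Markov processes. The blow-up argument in Section~\ref{sec:W} follows a pattern used for isolated singularities of elliptic equations, as in \cite{ass}. Schauder estimates for related operators appear in \cite{bass,fr,hww}, and we use the Littlewood--Paley approach, as does \cite{hww}.

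The results are stated in Section~\ref{sec:results}, which ends with an open problem. Section~\ref{sec:operator} gives the properties of the limiting operator that we need. Section~\ref{sec:lyap} constructs the Lyapunov functions and estimates their increments, and Section~\ref{sec:proofs} proves the theorems. The Schauder estimate and an integral are deferred to the appendices.

\section{Main results}\label{sec:results}

\subsection{Notation}

Fix $d\geq1$ and $\alpha\in(1,2)$. Let $\Xi=(\xi_n,n\geq0)$ be a time-homogeneous Markov chain on an unbounded Borel set $\X\subseteq\R^d$. Write $\Pr_x$ and $\E_x$ for its law and expectation given $\xi_0=x$, and set $\theta:=\xi_1-\xi_0$, $\mu(x):=\E_x\theta$ and $\tau_a:=\min\{n\geq0:|\xi_n|\leq a\}$. As in \cite{gmpw}, $\Xi$ is \emph{recurrent} if $\liminf_n|\xi_n|\leq r_0$ a.s.\ for some constant $r_0$, and \emph{transient} if $|\xi_n|\to\infty$ a.s. Both refer to every starting point.

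Let $\Sp$ be the unit sphere, $\Rs:=\R^d\setminus\{0\}$ and $\hat x:=x/|x|$. A function $\varphi$ on $\Sp$ is identified with the function $\varphi(\hat x)$ on $\Rs$. For a signed measure $m$ on $\Sp$, let $\|m\|_*$ be the supremum of $\int g\,\ud m$ over all $1$-Lipschitz $g$ with $|g|\leq1$. This norm metrizes weak convergence of finite positive measures. The tails of the increments are described by the measures
\[ \sigma_{x,y}(B):=y^\alpha\,\Pr_x[\,|\theta|>y,\ \hat\theta\in B\,],\qquad B\subseteq\Sp,\ y>0. \]
The letters $c$ and $C$ denote positive finite constants that may differ between occurrences.

\subsection{Walks in $\R^d$: recurrence and transience}

We are given finite measures $\sigma_u$ on $\Sp$ and vectors $b(u)\in\R^d$, for $u\in\Sp$. In the following assumptions $\delta>0$ and $\eta\in(0,1]$ are constants.

\begin{description}
\item[(N)] From every starting point, $\limsup_n|\xi_n|=\infty$ a.s.
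\item[(T)] For all large $|x|$ and all $y\geq1$, $\ \|\sigma_{x,y}-\sigma_{\hat x}\|_*\leq C(|x|^{-\delta}+y^{-\delta})$.
\item[(D)] As $|x|\to\infty$, $\ \mu(x)=|x|^{1-\alpha}\bigl(b(\hat x)+O(|x|^{-\delta})\bigr)$.
\item[(E)] We have $\|\sigma_u-\sigma_{u'}\|_*+|b(u)-b(u')|\leq C|u-u'|^\eta$, and no $\sigma_u$ is concentrated on a proper linear subspace. If $d=1$, then also $\sigma_u(\{-u\})>0$ for $u=\pm1$.
\end{description}
By compactness, (E) gives
\begin{equation}\label{eq:ell}
\int(w\cdot v)^2\sigma_u(\ud v)\geq c\qquad\text{for all }u,w\in\Sp.
\end{equation}
For a function $f$ on $\Rs$ define
\begin{align*}
J_vf(x)&:=\alpha\int_0^\infty\bigl(f(x+yv)-f(x)-y\,v\cdot\nabla f(x)\bigr)y^{-1-\alpha}\,\ud y,\\
\A f(x)&:=|x|^\alpha\int_\Sp J_vf(x)\,\sigma_{\hat x}(\ud v)+|x|\,b(\hat x)\cdot\nabla f(x).
\end{align*}
The operator $\A$ commutes with dilations, so it acts on functions on $\Sp$. Call a probability measure $\rho$ on $\Sp$ \emph{invariant} if $\int\A\varphi\,\ud\rho=0$ for all $\varphi\in C^2(\Sp)$.

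\begin{theorem}\label{thm:class}
Under (E) there is exactly one invariant measure $\rho$, and it has full support. With $\Lambda$ as in \eqref{eq:Lambda}, let
\[ \chi:=\int_\Sp\Lambda\,\ud\rho. \]
If (N), (T) and (D) also hold, then $\Xi$ is recurrent if $\chi\leq0$ and transient if $\chi>0$.
\end{theorem}

\begin{remarks}\label{rem:class}
(i) Since $\cosec(\pi\alpha)<0$, long jumps at angle $s$ to the outward direction contribute negatively to $\Lambda$ exactly when $s<\pi/(2\alpha)$ or $s>3\pi/(2\alpha)$. The second range is non-empty only for $\alpha>3/2$, which is the threshold of Rogozin and Foss \cite{rf}.

(ii) Every $\varphi\in C^2(\Sp)$ gives the bounds $\min(\Lambda+\A\varphi)\leq\chi\leq\max(\Lambda+\A\varphi)$. By Lemma~\ref{lem:log} and smoothing, they can be made arbitrarily tight.

(iii) Every pair $(\sigma,b)$ satisfying (E) arises from a chain satisfying (N), (T) and (D). For $|x|\geq1$ take $\theta=Yv+m(x)$, where $v$ has law proportional to $\sigma_{\hat x}$, the variable $Y$ is independent of $v$ with $\Pr[Y>y]=\min(1,\sigma_{\hat x}(\Sp)y^{-\alpha})$, and the bounded vector $m(x)$ adjusts the mean. Use any one of these laws for $|x|<1$.

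(iv) We require polynomial rates in (T) and (D) throughout, whereas \cite{gmpw} needs a rate only for oscillatory transience. Reflecting boundaries are not treated here.
\end{remarks}

\subsection{Walks in $\R^d$: passage times and directions}

\begin{theorem}\label{thm:tail}
Suppose that (T), (D) and (E) hold and that $\chi\leq0$. For every sufficiently large $a$ there is a function $V:\X\to\R_+$, vanishing exactly on $\{|x|\leq a\}$, such that for every $x\in\X$ with $|x|>a$ we have $\E_xV(\xi_1)=V(x)$ and the following hold.
\begin{enumerate}[(i)]
\item If $\chi<0$, there is a unique $\nu^\star\in(0,\alpha)$ for which $\A h=0$ has a solution $h(x)=|x|^{\nu^\star}\varphi(\hat x)$ with $\varphi$ positive and of class $C^t$ for some $t>\alpha$. We have $V\sim h$ at infinity, and
\[ \Pr_x[\tau_a>n]\sim C_\star V(x)\,n^{-\nu^\star/\alpha}\qquad\text{as }n\to\infty, \]
where $C_\star\in(0,\infty)$ depends only on $\alpha$, $\sigma$, $b$ and the normalization of $h$.
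\item If $\chi=0$, then $V(z)=\log|z|+O(1)$ as $|z|\to\infty$, and
\[ \Pr_x[\tau_a>n]\sim\frac{\alpha V(x)}{\log n}\qquad\text{as }n\to\infty. \]
\end{enumerate}
\end{theorem}

\begin{remark}
In case (i), $\E_x[\tau_a^q]<\infty$ if and only if $q<\nu^\star/\alpha$. In case (ii) no positive moment is finite. In particular, recurrence is always null.
\end{remark}

The next result is the $d$-dimensional form of the oscillatory transience studied in \cite{gmpw}.

\begin{theorem}\label{thm:angle}
Suppose that (N), (T), (D) and (E) hold and that $\chi>0$. Then, almost surely, $\log|\xi_n|/\log n\to1/\alpha$ and
\[ \frac{\alpha\chi}{\log n}\sum_{k<n:\,|\xi_k|\geq1}|\xi_k|^{-\alpha}\,\delta_{\hat\xi_k}\longrightarrow\rho\qquad\text{weakly}. \]
In particular, every point of $\Sp$ is a limit point of $\hat\xi_n$.
\end{theorem}

\subsection{Walks with constant radial characteristics}

\begin{corollary}\label{cor:radial}
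Suppose that (E) holds, and that neither $b_0:=b(u)\cdot u$ nor the image $m$ of $\sigma_u$ under $v\mapsto\angle(u,v)$ depends on $u$. Then
\[ \chi=b_0+\pi\cosec(\pi\alpha)\int_{[0,\pi]}\cos(\alpha s)\,m(\ud s). \]
If $\chi<0$, then $h(x)=|x|^{\nu^\star}$, and $\nu^\star$ is the root in $(0,\alpha)$ of
\[ \nu b_0+\alpha\int_{[0,\pi]}\int_0^\infty\bigl((1+2y\cos s+y^2)^{\nu/2}-1-\nu y\cos s\bigr)y^{-1-\alpha}\,\ud y\,m(\ud s)=0. \]
\end{corollary}

Indeed, $\Lambda$ is constant here, and the left-hand side of the last equation is $|x|^{-\nu}\A|x|^\nu$. The choices $m=c\delta_\pi$ and $m=c(\delta_0+\delta_\pi)$ give the quantities $b_0+c\pi\cot(\pi\alpha)$ and $b_0+c\pi\cot(\pi\alpha/2)$ found in \cite{gmpw} for inward and for balanced tails. The criterion for their planar example is obtained with $b_0=0$ and $m$ carried by $\{0,\pi/2\}$.

\subsection{Walks with few tails}

We say that $\sigma$ is \emph{generated} by finite measures $\sigma^1,\dots,\sigma^k$ on $\Sp$ if $\sigma_u=\sum_{j=1}^ka_j(u)\sigma^j$ with weights $a_j(u)\geq0$. This happens when the chain chooses among $k$ step laws with probabilities that depend on its direction. A measure is \emph{symmetric} if it is preserved by $v\mapsto-v$.

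\begin{theorem}\label{thm:few}
Let $d\geq3$ and $b=0$.
\begin{enumerate}[(i)]
\item Suppose that $\sigma$ satisfies (E) and is generated by $k\leq d-1$ measures. If these are symmetric, or if $\alpha\leq3/2$, then $\chi>0$. Thus every corresponding chain satisfying (N), (T) and (D) is transient.
\item For every $\alpha\in(1,2)$ there is a $\sigma$ that satisfies (E), is generated by $d$ symmetric measures of full support, and has $\chi<0$.
\end{enumerate}
\end{theorem}

\subsection{Walks with few tails: an open problem}

The proof of Theorem~\ref{thm:few}(i) uses the fact that a circle does not contain three points at mutual angles greater than $\pi/\alpha$ when $\alpha\leq3/2$. We do not know whether this restriction is needed.

\begin{problem}
Does Theorem~\ref{thm:few}(i) hold for non-symmetric measures when $3/2<\alpha<2$?
\end{problem}

\section{The limiting operator}\label{sec:operator}

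From now on (E) is in force. Fix $\gamma>0$ such that
\[ \gamma\leq\eta/2,\qquad\gamma\leq\alpha-1,\qquad\beta:=\alpha+\gamma<2. \]
Any smaller $\gamma$ would serve equally well. Let $I:=(-\frac12,\alpha)$ and $U:=\{\frac12\leq|x|\leq2\}$. For $0\leq t<2$ and $\nu\in\R$, let $C^t_\nu$ be the Banach space of functions on $\Rs$ with finite norm
\[ \|f\|_{t,\nu}:=\sup_{r>0}r^{-\nu}\|f(r\,\cdot)\|_{C^t(U)}, \]
where $C^t(U)$ is the usual H\"older space. Let $H^t_\nu$ be the subspace of functions homogeneous of degree $\nu$; it is isomorphic to $C^t(\Sp)$. Interpolation on $U$ gives, for every $\eps>0$,
\begin{equation}\label{eq:interp}
\|f\|_{\gamma,\nu}\leq\eps\|f\|_{\beta,\nu}+C_\eps\|f\|_{0,\nu}.
\end{equation}
Fix a smooth $\omega:\R^d\to[0,1]$ with $\omega=1$ on $\{|x|\leq\frac12\}$ and $\omega=0$ on $\{|x|\geq1\}$. Splitting with $\omega$ shows that $\log|x|\in C^\beta_{-\eps}+C^\beta_\eps$ for every $\eps>0$. We shall often use the fact that $\A f\geq0$ at a global minimum of $f$.

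The following lemma is proved in Appendix~\ref{sec:schauder}.

\begin{lemma}[Schauder estimate]\label{lem:schauder}
Let $\nu\in I$. Then $\A:C^\beta_\nu\to C^\gamma_\nu$ is bounded. For all large $N$, the operator $N-\A$ is an isomorphism between these spaces, and its inverse preserves non-negativity. Moreover,
\begin{equation}\label{eq:schauder}
\|f\|_{\beta,\nu}\leq C\bigl(\|\A f\|_{\gamma,\nu}+\|f\|_{0,\nu}\bigr),\qquad f\in C^\beta_\nu.
\end{equation}
The constants are uniform for $\nu$ in compact subsets of $I$.
\end{lemma}

\begin{lemma}[Stability]\label{lem:stab}
Let $\nu_1\leq\nu_2$ lie in $I$. If $f_k$ is bounded in $C^\beta_{\nu_1}+C^\beta_{\nu_2}$ and $f_k\to f$ locally uniformly on $\Rs$, then $\A f_k\to\A f$ locally uniformly.
\end{lemma}

\begin{proof}
Take $t\in(\alpha,\beta)$ and a small $\eps>0$. By interpolation, $\omega(f_k-f)\to0$ in $C^t_{\nu_1-\eps}$ and $(1-\omega)(f_k-f)\to0$ in $C^t_{\nu_2+\eps}$. Apply Lemma~\ref{lem:schauder} with $t-\alpha$ in place of $\gamma$.
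\end{proof}

The next lemma needs an argument because all the jumps from a given point may point into one half-space.

\begin{lemma}[Strong maximum principle]\label{lem:smp}
Let $f:\Rs\to[0,\infty]$ be lower semicontinuous, with non-empty zero set $Z$. Suppose that, in a neighbourhood of $Z$, $f$ is locally $C^\beta$ and $\A f\leq Nf$ for some $N\geq0$. Then $f\equiv0$.
\end{lemma}

\begin{proof}
The set $Z$ is closed in $\Rs$. Suppose that it is not open. Choose $x_1\notin Z$ so near to a boundary point of $Z$ that the closed ball $B$ with centre $x_1$ and radius $R=\operatorname{dist}(x_1,Z)$ lies in the given neighbourhood. Let $z\in Z\cap\partial B$. Fix $t\in(\alpha,\beta)$, and put $p(x)=R^2-|x-x_1|^2$ and $g=\max(p,0)^t$. If $p=p(x)>0$, then
\[ g(x+w)-g(x)-w\cdot\nabla g(x)=\bigl[g(x+w)-p^t-tp^{t-1}(p(x+w)-p)\bigr]-tp^{t-1}|w|^2. \]
The bracket is non-negative by convexity. If $|w|$ is at most a small multiple of $p$, the bracket is at least $cp^{t-2}((w\cdot\nabla p)^2-2|w|^4)$. For $|w|>1$ the left-hand side is at least $-Cp^{t-1}|w|$. Integrating and using \eqref{eq:ell}, we find that $\A g\geq cp^{t-\alpha}-Cp^{t-1}$ when $p$ is small. Hence $\A g>Ng$ on some layer $\{0<p<p_0\}$.

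Take $\eps>0$ with $f\geq\eps g$ on $\{p\geq p_0\}$. If $f-\eps g$ were negative somewhere, it would have a negative global minimum in the layer. There $0\leq\A(f-\eps g)<N(f-\eps g)\leq0$, which is impossible. So $f\geq\eps g$, and $f(x)\geq c|x-z|^t$ on the radius of $B$ ending at $z$. But $z$ is a minimum of $f$, so $f(x)\leq C|x-z|^\beta$ near $z$, a contradiction.

Thus $Z$ is a union of components of $\Rs$, which settles the case $d\geq2$. If $d=1$ and $f$ vanishes on the half line containing $u$, then $\A f(u)\leq0$ and $\sigma_u(\{-u\})>0$ force $f$ to have a zero on the other half line too.
\end{proof}

\begin{lemma}[Poisson equation]\label{lem:poisson}
There is a unique invariant measure $\rho$, and it has full support. For each $g\in C^\gamma(\Sp)$ there is $\varphi\in C^\beta(\Sp)$ with $\A\varphi=\int g\,\ud\rho-g$.
\end{lemma}

\begin{proof}
Since $\A$ commutes with dilations, Lemma~\ref{lem:schauder} shows that $N-\A:H^\beta_\nu\to H^\gamma_\nu$ is an isomorphism. The inclusion $H^\beta_0\subset H^\gamma_0$ is compact, so $\A:H^\beta_0\to H^\gamma_0$ is Fredholm of index zero. Its kernel consists of the constants, by Lemma~\ref{lem:smp} applied to $\varphi-\min\varphi$. Its range does not contain $1$, because $\A\varphi\leq0$ at a maximum of $\varphi$. So for each $g$ there is exactly one number $\rho(g)$ for which $\A\varphi=\rho(g)-g$ is solvable.

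The functional $\rho$ is linear and $\rho(1)=1$. Evaluation at a minimum of $\varphi$ gives $\rho(g)\geq\min g$. Hence $\rho$ is a probability measure, and it is invariant by construction. If $g\geq0$ and $\rho(g)=0$, then $\varphi$ is constant by Lemma~\ref{lem:smp}, so $g=0$. This proves full support. Finally, by smoothing and Lemma~\ref{lem:stab}, any invariant measure annihilates $\A\varphi$ for all $\varphi\in C^\beta(\Sp)$, and so it integrates each $g$ to $\rho(g)$.
\end{proof}

\section{Lyapunov function calculations}\label{sec:lyap}

\subsection{Logarithmic and homogeneous functions}

\begin{lemma}\label{lem:log}
There is $\varphi\in C^\beta(\Sp)$ such that $\ell(x):=\log|x|+\varphi(\hat x)$ satisfies $\A\ell=\chi$.
\end{lemma}

\begin{proof}
For $u,v\in\Sp$ we have $|u+yv|=|1+ye^{i\angle(u,v)}|$. So Lemma~\ref{lem:integral} gives $\A\log|x|=\Lambda(\hat x)$, and $\Lambda\in C^\gamma(\Sp)$ by Lemma~\ref{lem:schauder}. Apply Lemma~\ref{lem:poisson} with $g=\Lambda$.
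\end{proof}

\begin{lemma}\label{lem:eigen}
For each $\nu\in I$ there are a number $\lambda(\nu)$ and a positive $h_\nu\in H^\beta_\nu$, the latter unique up to a constant factor, with $\A h_\nu=\lambda(\nu)h_\nu$. The function $\lambda(\nu)/\nu$, given the value $\chi$ at $\nu=0$, is continuous and strictly increasing on $I$, and tends to $+\infty$ as $\nu\uparrow\alpha$.
\end{lemma}

\begin{proof}
The operator $(N-\A)^{-1}$ is compact on $H^\gamma_\nu$. By Lemmas~\ref{lem:schauder} and~\ref{lem:smp}, it maps non-zero non-negative functions to strictly positive ones. The Krein--Rutman theorem \cite[Theorem~19.3]{deim} states that such an operator has a positive eigenfunction, unique up to a factor. This gives $h_\nu$ and $\lambda(\nu)$. If $f\in H^\beta_\nu$ is positive, then touching $f$ from above and from below by multiples of $h_\nu$ gives
\begin{equation}\label{eq:cw}
\min_\Sp\frac{\A f}{f}\leq\lambda(\nu)\leq\max_\Sp\frac{\A f}{f}.
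\end{equation}

Taking $f=|x|^{\nu-\nu_0}h_{\nu_0}$ and using Lemma~\ref{lem:stab} shows that $\lambda$ is continuous at $\nu_0$. Next take $f=e^{\nu\ell}$. As $\nu\to0$, the functions $(f-1)/\nu$ are bounded in $C^\beta_{-1/4}+C^\beta_{1/4}$ and converge to $\ell$. So $\A f/\nu\to\chi$ uniformly on $\Sp$, and $\lambda(\nu)/\nu\to\chi$.

Let $\nu\neq0$ and $p>1$, with $p\nu\in I$. Since $h_\nu$ is not constant on any ray $\{x+yv:y>0\}$, strict convexity gives $\A(h_\nu^p)>ph_\nu^{p-1}\A h_\nu$. By \eqref{eq:cw}, $\lambda(p\nu)>p\lambda(\nu)$, which proves the monotonicity. Finally, for $1\leq\nu<\alpha$ the function $|x|^\nu$ is convex, so the integrand of $J_v|x|^\nu$ is non-negative. The range $y\geq3$ then gives $\A|x|^\nu\geq c/(\alpha-\nu)-C$ on $\Sp$, and \eqref{eq:cw} applies again.
\end{proof}

If $\chi<0$, it follows that $\lambda$ has exactly one zero $\nu^\star$ in $(0,\alpha)$, is negative on $(0,\nu^\star)$ and is positive on $(\nu^\star,\alpha)$. Since $\gamma$ may be taken arbitrarily small, this is the exponent described in Theorem~\ref{thm:tail}(i).

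\subsection{Mean increments}

Assume now (T) and (D). Decreasing $\delta$ if necessary, we suppose that $\delta\leq\gamma/2$, and set $\kappa:=\delta(\beta-1)/7$. Fix $e\in\Sp$. For $f$ on $\Rs$ let $\tilde f(x):=f(x)$ if $|x|\geq1$ and $\tilde f(x):=f(e)$ if $|x|<1$. For $|x|\geq1$ put
\[ Df(x):=\E_x\tilde f(\xi_1)-f(x). \]

\begin{lemma}\label{lem:inc}
Let $\nu\in[-\kappa,\alpha)$. There are $C$ and $r_1$ such that, for all $f\in C^\beta_\nu$ and $|x|\geq r_1$,
\[ \bigl|Df(x)-|x|^{-\alpha}\A f(x)\bigr|\leq C\|f\|_{\beta,\nu}\,|x|^{\nu-\alpha-\kappa}. \]
\end{lemma}

\begin{proof}
Let $\|f\|_{\beta,\nu}=1$, $r=|x|$ and $\eps=r^{-2\kappa}$, with $r$ so large that $2/r\leq\eps\leq1/4$. Write $f=f_1+f_2$, where $f_2(z)=\omega(z/(\eps r))f(z)$.

The part $f_2$ accounts for jumps that land near the origin. Such a jump has length within $\eps r$ of $r$, so by (T) it has probability at most $Cr^{-\alpha}(\eps+r^{-\delta})$. As $|\tilde f_2|\leq r^{\nu+\kappa}$, we get $|Df_2(x)|\leq Cr^{\nu-\alpha-\kappa}$. Also, since $|x+yv|\geq|y-r|$,
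\[ r^{-\alpha}|\A f_2(x)|\leq Cr^{-1-\alpha}\int_{|y-r|\leq\eps r}\max(r^\nu,|y-r|^\nu)\,\ud y\leq Cr^{\nu-\alpha}\eps^{1/2}=Cr^{\nu-\alpha-\kappa}. \]

For $f_1$, put $G_y(v):=v\cdot(\nabla f_1(x+yv)-\nabla f_1(x))$, so that
\[ f_1(x+z)-f_1(x)-z\cdot\nabla f_1(x)=\int_0^{|z|}G_y(\hat z)\,\ud y. \]
By Fubini's theorem and (D),
\begin{equation}\label{eq:f1}
Df_1(x)-r^{-\alpha}\A f_1(x)=\int_0^\infty y^{-\alpha}\int_\Sp G_y\,\ud(\sigma_{x,y}-\sigma_{\hat x})\,\ud y+O(r^{\nu-\alpha-\delta}).
\end{equation}
The definition of the norm gives $\|G_{rs}\|_{C^{\beta-1}(\Sp)}\leq Cr^{\nu-1}M(s)$, where
\[ M(s)=s^{\beta-1}\ \text{ for }s\leq\tfrac12,\qquad M(s)=\eps^{-3}\ \text{ for }\tfrac12<s<2,\qquad M(s)=1+s^{\nu-1}\ \text{ for }s\geq2. \]
A function of norm one in $C^{\beta-1}(\Sp)$ is, for each $t\in(0,1]$, within $Ct^{\beta-1}$ of a function with Lipschitz constant $Ct^{\beta-2}$. Hence its integral against a signed measure $m$ of bounded total variation is $O(\|m\|_*^{\beta-1})$. The masses of the $\sigma_{x,y}$ are bounded, and the estimate in (T) holds trivially for $y<1$. So the integral in \eqref{eq:f1} is at most
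\[ Cr^{\nu-\alpha-\delta(\beta-1)}\int_0^\infty s^{-\alpha}M(s)\bigl(1+s^{-\delta(\beta-1)}\bigr)\ud s\leq Cr^{\nu-\alpha-7\kappa}\eps^{-3}=Cr^{\nu-\alpha-\kappa} \]
in absolute value. The integral over $s$ converges at $0$ because $\delta(\beta-1)<\gamma$, and at infinity because $\max(1,\nu)<\alpha$.
\end{proof}

In particular, for $\nu\in[-\kappa,\alpha)$, as $|x|\to\infty$,
\begin{equation}\label{eq:Dh}
Dh_\nu(x)=|x|^{-\alpha}h_\nu(x)\bigl(\lambda(\nu)+O(|x|^{-\kappa})\bigr),\qquad
D\ell(x)=|x|^{-\alpha}\bigl(\chi+O(|x|^{-\kappa/2})\bigr).
\end{equation}

\subsection{A function for the Laplace transform of the passage time}\label{sec:W}

In this subsection $\chi<0$, and we write $\nu=\nu^\star$ and $h=h_{\nu^\star}$.

\begin{lemma}\label{lem:W}
Let $K\geq1$ and $q(x):=\min(|x|,K)^\alpha$. There is $W\in C^\beta_\nu$ with $0\leq W\leq1$ and $\A W=q(W-1)$, for which the limit $C_K:=\lim_{x\to0}W(x)/h(x)$ exists in $(0,\infty)$.
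\end{lemma}

\begin{proof}
\emph{Comparison.} Let $O\subseteq\Rs$ be open and let $m\geq0$ be a function. Let $f$ be a finite sum of elements of the spaces $C^\beta_t$, $t\in I$, with $(m-\A)f\geq0$ on $O$ and $f\geq0$ off $O$. Suppose that $\liminf_{x\to0}f(x)\geq0$, and that $f(x)\geq-C|x|^t$ for large $|x|$, for some $t\in(0,\nu)$. Then $f\geq0$. Otherwise, for $t<t'<\nu$ and small $\eps>0$, the function $f+\eps h_{t'}$ would have a negative global minimum in $O$. At that point $(m-\A)(f+\eps h_{t'})\leq0$, contradicting $\lambda(t')<0$.

\emph{Existence.} Let $t\in[\nu/2,\nu)$ and $m_s:=(1-s)N+sq$, for $0\leq s\leq1$. For $f\in C^\beta_t$, comparison with multiples of $h_t$ gives $\|f\|_{0,t}\leq C\|(m_s-\A)f\|_{0,t}$. As $q\in C^\gamma_0$, the estimates \eqref{eq:interp} and \eqref{eq:schauder} then give $\|f\|_{\beta,t}\leq C\|(m_s-\A)f\|_{\gamma,t}$, uniformly in $s$. By the method of continuity \cite[Theorem~5.2]{gt}, $q-\A:C^\beta_t\to C^\gamma_t$ is invertible. Since $q\in C^\gamma_t$, we may set $W:=(q-\A)^{-1}q$. By comparison, $W$ does not depend on $t$, and $0\leq W\leq1$. Thus $-|x|^\alpha\leq\A W\leq0$, and $W>0$ by Lemma~\ref{lem:smp}.

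\emph{Bounds.} Fix $p\in(\nu,\alpha)$. For $t\in(0,\alpha)$ the function $(1-\omega)h_t$ vanishes near $0$, so
\[ \A(\omega h_t)=\lambda(t)h_t+O(|x|^\alpha)\qquad\text{as }x\to0. \]
Let $G:=C_0h+(1-2\omega)h_p$, with $C_0$ so large that $G$ is comparable to $h+h_p$ on $\Rs$. Since $\lambda(p)>0$ and $p<\alpha$, there is a punctured ball $O=\{0<|x|<r_*\}$ on which
\[ \A G\leq-|x|^\alpha\qquad\text{and}\qquad\A\bigl(\omega(h+h_p)\bigr)\geq0. \]
Comparison on $O$, with $m=0$, gives $c\,\omega(h+h_p)\leq W\leq CG$. So $W$ is comparable to $h$ near $0$. In particular $\|W\|_{0,t}$ is bounded over $t\in[\nu/2,\nu)$. By \eqref{eq:interp} and \eqref{eq:schauder} so is $\|W\|_{\beta,t}$, and letting $t\uparrow\nu$ shows that $W\in C^\beta_\nu$.

\emph{The limit.} Let $C_K:=\limsup_{x\to0}W(x)/h(x)\in(0,\infty)$. Choose $x_k\to0$ along which this value is approached, and put $r_k=|x_k|$ and $W_k=r_k^{-\nu}W(r_k\,\cdot)$. The $W_k$ are bounded in $C^\beta_\nu$, and $|\A W_k|\leq r_k^{\alpha-\nu}|x|^\alpha$. Along a subsequence, $\hat x_k\to u$ and $W_k\to W_\infty\in C^\beta_\nu$ locally uniformly. By Lemma~\ref{lem:stab}, $\A W_\infty=0$. The function $C_Kh-W_\infty$ is non-negative and vanishes at $u$, so $W_\infty=C_Kh$ by Lemma~\ref{lem:smp}.

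Let $\eps>0$. Since $W_k\leq Ch$ and $h/G\to0$ at infinity, there is a $k$ such that $|W_k-C_Kh|\leq\eps G$ off $O$ and $r_k^{\alpha-\nu}\leq\eps$. By comparison, $|W_k-C_Kh|\leq\eps G$ on $O$ as well. Hence $\limsup_{x\to0}|W(x)/h(x)-C_K|\leq C_0\eps$, and $\eps$ was arbitrary.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

Throughout, $a$ is large and $\tau=\tau_a$. By (T), for $|x|>a$ and all large $y$,
\begin{equation}\label{eq:jump}
cy^{-\alpha}\leq\Pr_x[|\theta|>y]\leq Cy^{-\alpha}.
\end{equation}
In particular, the chain leaves any annulus $\{a<|x|\leq R\}$ in a time with finite mean.

\subsection{Recurrence and transience}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The statements about $\rho$ are in Lemma~\ref{lem:poisson}.

Suppose that $\chi>0$. By Lemma~\ref{lem:eigen} there is $\nu\in[-\kappa,0)$ with $\lambda(\nu)<0$. By \eqref{eq:Dh}, $\tilde h_\nu(\xi_{n\wedge\tau})$ is a positive supermartingale, so $\Pr_x[\tau<\infty]\leq C(|x|/a)^\nu$. By (N) and the strong Markov property, the probability of infinitely many visits to $\{|x|\leq a\}$ is at most $C(R/a)^\nu$ for every $R$, and hence is zero. As $a$ is arbitrarily large, $\Xi$ is transient.

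Suppose that $\chi\leq0$. We define functions $h$, $g$ and an exponent $t$ as follows.
\begin{itemize}
\item If $\chi<0$, let $h=h_{\nu^\star}$, choose $t\in(0,\nu^\star)$ with $t\geq\nu^\star-\kappa$, and let $g=h_t$.
\item If $\chi=0$, let $h=\ell$, $t=-\kappa/2$ and $g=\sup\tilde h_t-h_t$. Here $\lambda(t)>0$.
\end{itemize}
In both cases $\tilde g\geq0$, $\tilde h$ is bounded below, and $h\to\infty$ and $g=o(h)$ at infinity. By \eqref{eq:Dh},
\begin{equation}\label{eq:gh}
Dg(x)\leq-c|x|^{t-\alpha}\quad\text{and}\quad|Dh(x)|\leq C|x|^{t-\alpha}\qquad\text{for }|x|>a.
\end{equation}
So for a large constant $B$ the process $(\tilde h+B\tilde g)(\xi_{n\wedge\tau})$ is a supermartingale that is bounded below. It is therefore a.s.\ bounded, whence $\sup_{n<\tau}|\xi_n|<\infty$. Since the chain leaves every annulus, $\tau<\infty$ a.s.\ from every starting point. Recurrence follows from the Markov property.
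\end{proof}

\subsection{Passage times}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Keep $h$, $g$ and $t$ from the previous proof, whose second part did not use (N). By \eqref{eq:gh},
\begin{equation}\label{eq:green}
\E_x\sum_{k<\tau}|\xi_k|^{t-\alpha}\leq Cg(x),\qquad|x|>a.
\end{equation}
We may therefore define
\begin{equation}\label{eq:V}
V(x):=\tilde h(x)-\E_x\tilde h(\xi_\tau)+\E_x\sum_{k<\tau}Dh(\xi_k).
\end{equation}
Then $V=0$ on $\{|x|\leq a\}$. For $|x|>a$ we have $V=h+O(1+g)$, which gives the stated behaviour at infinity, and $\E_xV(\xi_1)=V(x)$ by the Markov property. The martingale $V(\xi_{n\wedge\tau})$ is bounded below and tends to $0$, so $V\geq0$ by Fatou's lemma. Since $V$ is positive near infinity, \eqref{eq:jump} shows that $V(x)>0$ for $|x|>a$. Fix such an $x$.

\medskip
\emph{Part (i).} Write $\nu=\nu^\star$. Fix $K\geq1$, and take $q$, $W$ and $C_K$ from Lemma~\ref{lem:W}. For $R\geq1$ and $|z|>a$ put
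\[ W_R:=W(\cdot/R),\qquad q_R(z):=|z|^{-\alpha}q(z/R),\qquad e_R:=DW_R-q_R(W_R-1). \]
Note that $q_R\leq R^{-\alpha}$, with equality for $|z|\leq KR$. Since $\|W_R\|_{\beta,\nu}=R^{-\nu}\|W\|_{\beta,\nu}$, Lemma~\ref{lem:inc} gives
\begin{equation}\label{eq:eR}
R^\nu|e_R(z)|\leq C|z|^{\nu-\alpha-\kappa}\leq C|z|^{t-\alpha}.
\end{equation}
Let $M_n:=\prod_{k<n}(1+q_R(\xi_k))^{-1}$. Then $M_n(1-\tilde W_R(\xi_n))+\sum_{k<n}M_{k+1}e_R(\xi_k)$, stopped at $\tau$, is a martingale. It is uniformly integrable by \eqref{eq:green} and \eqref{eq:eR}. Hence
\begin{equation}\label{eq:lap}
1-\E_xM_\tau=W_R(x)-\E_x\bigl[M_\tau\tilde W_R(\xi_\tau)\bigr]+\E_x\sum_{k<\tau}M_{k+1}e_R(\xi_k).
\end{equation}
Let $R\to\infty$. By Lemma~\ref{lem:W}, $R^\nu W_R\to C_Kh$ pointwise, with $R^\nu W_R\leq Ch$. Also $R^\nu q_R\leq R^{\nu-\alpha}\to0$. Thus $R^\nu e_R\to C_KDh$ pointwise, and $M_k\to1$ for each $k\leq\tau$. Dominated convergence in \eqref{eq:lap}, together with \eqref{eq:V}, gives
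\[ R^\nu(1-\E_xM_\tau)\longrightarrow C_KV(x). \]

Now $1\geq M_\tau\geq(1+R^{-\alpha})^{-\tau}$, and the second inequality is an equality unless $|\xi_k|>KR$ for some $k<\tau$. By the maximal inequality for $V(\xi_{n\wedge\tau})$, that event has probability at most $C'V(x)(KR)^{-\nu}$ for large $R$, with $C'$ independent of $K$. So every limit point of
\[ R^\nu\bigl(1-\E_x(1+R^{-\alpha})^{-\tau}\bigr)/V(x) \]
lies in $[C_K,C_K+C'K^{-\nu}]$. This holds for every $K$. Hence the expression converges to $C_\infty:=\lim_{K\to\infty}C_K$, and $C_1\leq C_\infty<\infty$. In other words,
\[ 1-\E_xe^{-s\tau}\sim C_\infty V(x)\,s^{\nu/\alpha}\qquad\text{as }s\downarrow0. \]
As $0<\nu/\alpha<1$, Karamata's Tauberian theorem \cite[Corollary~8.1.7]{bgt} shows that this is equivalent to the assertion, with $C_\star=C_\infty/\Gamma(1-\nu/\alpha)$.

\medskip
\emph{Part (ii).} Let $T$ be the exit time from $\{a<|z|\leq R\}$, and let $p_R:=\Pr_x[|\xi_T|>R]$. Optional stopping gives
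\begin{equation}\label{eq:ruin}
V(x)=\E_x\bigl[(\log|\xi_T|+O(1))\,\ind{|\xi_T|>R}\bigr],
\end{equation}
so $p_R=O(1/\log R)$. For $K\geq2$, summing over the time of the last step and using \eqref{eq:jump},
\begin{equation}\label{eq:over}
\E_x\bigl[|\xi_T|\,\ind{|\xi_T|>R}\bigr]\leq KRp_R+C(KR)^{1-\alpha}\E_xT.
\end{equation}
Since $\lambda(1)>0$, we have $Dh_1\geq cR^{1-\alpha}$ on the annulus. Therefore
\[ cR^{1-\alpha}\E_xT\leq\E_x\tilde h_1(\xi_T)\leq Ca+CKRp_R+C(KR)^{1-\alpha}\E_xT. \]
Fixing $K$ large, we obtain $\E_xT=O(R^\alpha/\log R)$. Now \eqref{eq:over} and the inequality $\log s\leq s$ give $\E_x[\log(|\xi_T|/R)\ind{|\xi_T|>R}]=O(1/\log R)$. So \eqref{eq:ruin} yields $p_R\sim V(x)/\log R$.

For the upper bound take $R=(n/\log n)^{1/\alpha}$. Then
\[ \Pr_x[\tau>n]\leq p_R+n^{-1}\E_xT=(1+o(1))\,\alpha V(x)/\log n. \]
For the lower bound take $r=n^{1/\alpha}\log n$ and $R=r\log n$. Recall that $t<0$. We have $Dh_t\leq Cr^{t-\alpha}$ on $\{|z|>r\}$ and $\tilde h_t\geq cr^t$ on $\{|z|\leq r\}$. Stopping at $n\wedge\tau_r$ gives
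\[ \sup_{|z|>R}\Pr_z[\tau_r\leq n]\leq C(R/r)^t+Cnr^{-\alpha}\longrightarrow0. \]
Hence $\Pr_x[\tau>n]\geq(1-o(1))p_R\sim\alpha V(x)/\log n$.
\end{proof}

\subsection{Directions of escape}

\begin{proof}[Proof of Theorem~\ref{thm:angle}]
Let $f$ be either $\ell$ or an element of $C^\beta(\Sp)$. The functions $(f(|x|\,\cdot)-f(x))^2$ are bounded in $C^\beta_{-\kappa}+C^\beta_\kappa$, uniformly in $x$. So Lemma~\ref{lem:inc}, applied to the two parts of $(f-f(x))^2$, gives
\[ \E_x\bigl[(\tilde f(\xi_1)-f(x))^2\bigr]\leq C|x|^{-\alpha},\qquad|x|>a. \]
Let $\sum'$ denote summation over those $k<n$ with $|\xi_k|>a$. By transience, only finitely many indices are ever omitted. Put
\[ T_n:={\sum}'\,|\xi_k|^{-\alpha},\qquad Y_n:={\sum}'\bigl(\tilde f(\xi_{k+1})-f(\xi_k)-Df(\xi_k)\bigr). \]
Then $Y$ is a martingale with $\langle Y\rangle_n\leq CT_n$. So it converges a.s.\ on $\{T_\infty<\infty\}$ and is $o(T_n)$ a.s.\ on $\{T_\infty=\infty\}$ \cite[\S\S12.13--12.14]{will}. Moreover,
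\[ \tilde f(\xi_n)=Y_n+{\sum}'\,|\xi_k|^{-\alpha}\bigl(\A f(\xi_k)+o(1)\bigr)+O(1). \]
With $f=\ell$, the left-hand side tends to infinity. Hence $T_n\to\infty$ and $\log|\xi_n|\sim\chi T_n$. With $f=\varphi$ from Lemma~\ref{lem:poisson}, we get $T_n^{-1}\sum'|\xi_k|^{-\alpha}g(\hat\xi_k)\to\int g\,\ud\rho$ a.s. This holds simultaneously for a countable set of $g$ that is dense in $C(\Sp)$.

Finally, $T_{n+1}-T_n=\exp(-(\alpha\chi+o(1))T_n)$. So the increments of $e^{sT_n}$ are eventually at least $1$ if $s>\alpha\chi$, and eventually at most $1$ if $0<s<\alpha\chi$. Thus $T_n\sim(\log n)/(\alpha\chi)$, which gives both limits. The last assertion follows because $\rho$ has full support.
\end{proof}

\subsection{Few tails}

The idea is to project onto a plane in which the logarithm of the distance to the origin is subharmonic for all the generating measures at once.

\begin{proof}[Proof of Theorem~\ref{thm:few}(i)]
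For a unit vector $\zeta\in\mathbb C^d$ write $\zeta\cdot x=\sum_l\zeta_lx_l\in\mathbb C$. For $s\in\R/2\pi\mathbb Z$ define
\[ F_j^\zeta(s):=\int_\Sp|\zeta\cdot v|^\alpha\cos\bigl(\alpha\angle(e^{is},\zeta\cdot v)\bigr)\,\sigma^j(\ud v), \]
where the angle is measured in $\mathbb C=\R^2$. This function is jointly continuous in $(\zeta,s)$. By Lemma~\ref{lem:integral}, wherever $\zeta\cdot x\neq0$,
\begin{equation}\label{eq:proj}
\A\log|\zeta\cdot x|=\pi\cosec(\pi\alpha)\frac{|x|^\alpha}{|\zeta\cdot x|^\alpha}\sum_{j=1}^ka_j(\hat x)F_j^\zeta\bigl(\arg(\zeta\cdot x)\bigr).
\end{equation}
We claim that there is a $\zeta$ with $F_j^\zeta\leq0$ for all $j$.

For $n\geq1$ consider the continuous map
\[ \Phi_n(\zeta):=\Bigl(\int_0^{2\pi}e^{2is}\exp\bigl(nF_j^\zeta(s)\bigr)\,\ud s\Bigr)_{1\leq j\leq k}\in\mathbb C^k. \]
It satisfies $\Phi_n(e^{it}\zeta)=e^{2it}\Phi_n(\zeta)$. It is therefore a section, over $\mathbb{CP}^{d-1}$, of the sum of $k$ copies of the square of the hyperplane bundle. The Euler class of this sum is $2^k$ times a generator of $H^{2k}(\mathbb{CP}^{d-1};\mathbb Z)$, which is non-zero since $k\leq d-1$. A bundle with non-zero Euler class has no nowhere-vanishing section \cite[\S\S9,\,14]{ms}. So $\Phi_n(\zeta_n)=0$ for some $\zeta_n$.

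Pass to a subsequence along which $\zeta_n\to\zeta$ and, for each $j$, the probability measures proportional to $\exp(nF_j^{\zeta_n}(s))\,\ud s$ converge weakly to some $m_j$. Since $F_j^{\zeta_n}\to F_j^\zeta$ uniformly, $m_j$ is carried by the set of maximum points of $F_j^\zeta$, and
\begin{equation}\label{eq:moment}
\int e^{2is}\,m_j(\ud s)=0.
\end{equation}

Fix $j$ and write $F=F_j^\zeta$. We have
\begin{equation}\label{eq:trig}
F(s+t)+F(s-t)\leq2\cos(\alpha t)F(s)\qquad\text{for }0\leq t\leq\pi/(2\alpha).
\end{equation}
It suffices to check this for the function $\cos(\alpha\angle(e^{is},1))$ and $s\in[0,\pi]$. There is equality if $s+t\leq\pi$. Otherwise the left-hand side minus the right-hand side equals
\[ \cos\bigl(\alpha(2\pi-s-t)\bigr)-\cos\bigl(\alpha(s+t)\bigr)=2\sin(\pi\alpha)\sin\bigl(\alpha(s+t-\pi)\bigr)\leq0. \]
Suppose that $\max F>0$. Then \eqref{eq:trig} shows that distinct maximum points are at an angle greater than $\pi/\alpha$, and so greater than $\pi/2$. If $\alpha\leq3/2$, there are therefore at most two of them. If $\sigma^j$ is symmetric, then $F$ has period $\pi$, so they form a single antipodal pair. In either case $m_j$ is carried by one point, or by two points that are not at right angles. This contradicts \eqref{eq:moment} and proves the claim.

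By \eqref{eq:proj}, $\A\log|\zeta\cdot x|\geq0$ wherever $\zeta\cdot x\neq0$. The function $f(x):=\ell(x)-\log|\zeta\cdot x|$ is homogeneous of degree zero and lower semicontinuous, so it attains a finite minimum. If $\chi\leq0$, then $\A f\leq0$ wherever $f$ is finite, and $f$ is constant by Lemma~\ref{lem:smp}. But $d\geq3$, so $\zeta\cdot x=0$ for some $x\in\Rs$, and there $f=\infty$. Hence $\chi>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}(ii)]
As in the finite-variance example of \cite{pps}, the walk will mostly move a large coordinate. Let $e_1,\dots,e_d$ be the standard basis and $L_j:=J_{e_j}+J_{-e_j}$. By scaling, $L_j|x_j|^t=c_t|x_j|^{t-\alpha}$ for $x_j\neq0$. By Lemma~\ref{lem:integral}, $c_t/t\to\pi\cot(\pi\alpha/2)<0$ as $t\downarrow0$. Fix $t\in(0,1)$ with $c_t<0$, and for $s\in(0,1)$ put
\[ f(x):=\sum_{l=1}^d\bigl(x_l^2+s^2|x|^2\bigr)^{t/2}. \]
Let $x$ lie in $S_j:=\{u\in\Sp:|u_j|>1/(2\sqrt d)\}$. The function $g(y):=f(x+ye_j)-|x_j+y|^t$ satisfies $|g(y)-g(0)|\leq Cs^t(1+|y|)^t$ for all $y$, and $|g''(y)|\leq Cs^t$ for $|y|\leq1/(4\sqrt d)$. Hence $L_jf(x)=c_t|x_j|^{t-\alpha}+O(s^t)$. Fix $s$ so small that $L_jf\leq c_t/2$ on $S_j$ for every $j$.

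Let $(a_j)$ be a smooth partition of unity subordinate to the cover $(S_j)$ of $\Sp$. Let $\sigma^j$ be $\delta_{e_j}+\delta_{-e_j}$ plus $\eps$ times the uniform measure. Then (E) holds, and for small $\eps>0$ we have $\A f<0$ on $\Sp$. By \eqref{eq:cw} and Lemma~\ref{lem:eigen}, $\chi<\lambda(t)/t<0$.
\end{proof}

\appendix

\section{A Schauder estimate}\label{sec:schauder}

We start with operators on all of $\R^d$. Write $\|\cdot\|_t$ for the norm of $C^t(\R^d)$.

\begin{lemma}\label{lem:flat}
Let $s_x$, $x\in\R^d$, be measures on $\Sp$ of bounded mass that satisfy \eqref{eq:ell} uniformly, with $\|s_x-s_{x'}\|_*\leq C|x-x'|^\eta$. Let $Lf(x):=\int J_vf(x)\,s_x(\ud v)$. Then $L:C^\beta(\R^d)\to C^\gamma(\R^d)$ is bounded. For all large $N$, the operator $N-L$ is invertible, and
\[ \|f\|_\beta+N\|f\|_\gamma\leq C\|(N-L)f\|_\gamma \]
with $C$ independent of $N$.
\end{lemma}

\begin{proof}
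Let $F_x(z):=f(x+z)-f(x)-z\cdot\nabla f(x)$. If $\|f\|_\beta=1$, then $|\nabla F_x(z)|\leq C\min(|z|^{\beta-1},1)$ and $|\nabla F_x(z)-\nabla F_{x'}(z)|\leq C|x-x'|^{\beta-1}$. Thus
\begin{align*}
|F_x(yv)-F_{x'}(yv)|&\leq Cy\min(y,|x-x'|)^{\beta-1},\\
|F_x(yv)-F_x(yv')|&\leq Cy\min(y,1)^{\beta-1}|v-v'|.
\end{align*}
Integration against $y^{-1-\alpha}$ shows that $J_vf(x)$ is bounded, $\gamma$-H\"older in $x$ and Lipschitz in $v$. Hence $L$ is bounded. Moreover, if $L_0$ is the operator obtained by freezing $s_x$ at $x_0$, then
\begin{equation}\label{eq:freeze}
|(L-L_0)f(x)|\leq C|x-x_0|^\eta\|f\|_\beta.
\end{equation}

By the Littlewood--Paley description of H\"older spaces \cite[Chapter~2]{bcd}, there is a Schwartz function $k$, with Fourier transform supported in an annulus, such that with $k_j=2^{jd}k(2^j\cdot)$,
\[ \|f\|_\beta\leq C\Bigl(\|f\|_\infty+\sup_{j\geq0}2^{j\beta}\|k_j*f\|_\infty\Bigr). \]
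The operator $L_0$ generates a strictly $\alpha$-stable process. Its semigroup $P_t$ satisfies
\[ \int(1+|z|)\,|P_tk(z)|\,\ud z\leq Ce^{-ct}, \]
uniformly in $x_0$. To see this, split the process into its compensated jumps of length at most $1$ and the rest. On the annulus, the characteristic exponent of the first part has bounded derivatives of all orders, and its real part is at least $c$ by \eqref{eq:ell}. Fourier inversion gives the bound for that part. The second part has first absolute moment at most $Ct$, so it costs only a factor $1+Ct$.

By scaling, the kernel $K_j:=\int_0^\infty e^{-Nt}P_tk_j\,\ud t$ satisfies
\[ \int K_j=0,\qquad\int(1+2^j|z|)\,|K_j(z)|\,\ud z\leq\frac{C}{N+2^{j\alpha}}. \]
Let $g=(N-L)f$. Then $k_j*f=K_j*(g+(L-L_0)f)$. Evaluating at $x_0$ and using \eqref{eq:freeze},
\[ 2^{j\beta}|k_j*f(x_0)|\leq\frac{C2^{j\alpha}}{N+2^{j\alpha}}\bigl(\|g\|_\gamma+2^{-j(\eta-\gamma)}\|f\|_\beta\bigr). \]
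As $N\to\infty$, the coefficient of $\|f\|_\beta$ tends to zero uniformly in $j\geq0$. Also $N\|f\|_\infty\leq\|g\|_\infty$, as one sees by considering minima of $\pm f+\eps(1+|x|^2)^{1/2}$ and letting $\eps\downarrow0$. So $\|f\|_\beta\leq C\|g\|_\gamma$ for large $N$, and $Nf=g+Lf$ gives the rest of the estimate.

If $s_x$ does not depend on $x$, the same kernel bound shows that $\int_0^\infty e^{-Nt}P_tg\,\ud t$ lies in $C^\beta(\R^d)$ for every $g\in C^\gamma(\R^d)$, so $N-L$ is onto. The general case follows by the method of continuity, applied to the measures $(1-t)s_0+ts_x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:schauder}]
Choose $s_x$ as in Lemma~\ref{lem:flat} with $s_x=|x|^\alpha\sigma_{\hat x}$ for $\frac1{32}\leq|x|\leq32$, by interpolating with the uniform measure outside this annulus. On the annulus, $\A=L+|x|\,b\cdot\nabla$. Put $w(r):=\min(r^\alpha,r^{-1/2})$.

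\emph{Boundedness.} Let $f$ be supported in $\{\frac14\leq|x|\leq4\}$. We claim that
\begin{equation}\label{eq:far}
\|(\A f)(r\,\cdot)\|_{C^\gamma(U)}\leq Cw(r)\|f\|_{1}\qquad\text{for }r\notin[\tfrac1{16},16].
\end{equation}
Let $\|f\|_1=1$. For $|x|\leq\frac18$, the function $J_vf(x)=\alpha\int f(x+yv)y^{-1-\alpha}\ud y$ is bounded and Lipschitz in $(x,v)$, which gives \eqref{eq:far} for $r<\frac1{16}$. For $r>16$ and $x\in U$,
\[ (\A f)(rx)=|x|^\alpha\int G(x,v)\,\sigma_{\hat x}(\ud v),\qquad G(x,v):=\alpha\int_0^\infty f\bigl(r(x+yv)\bigr)y^{-1-\alpha}\,\ud y. \]
The last integrand vanishes outside a subinterval of $[\frac14,\frac94]$ of length at most $8/r$. So $|G|\leq C/r$, and $G$ is $C$-Lipschitz in $(x,v)$. Therefore
\[ |(\A f)(rx)-(\A f)(rx')|\leq C\min(r^{-1},|x-x'|^\eta)\leq Cr^{-1/2}|x-x'|^{\eta/2}, \]
and \eqref{eq:far} follows. For the remaining $r$, the left-hand side of \eqref{eq:far} is at most $C\|f\|_\beta$, by Lemma~\ref{lem:flat}.

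Take a smooth $\psi$ supported in the interior of $U$ with $\sum_{j\in\mathbb Z}\psi(2^{-j}x)=1$ on $\Rs$. Apply these bounds, after dilation, to the pieces $\psi(2^{-j}\cdot)f$ of $f\in C^\beta_\nu$. Since
\begin{equation}\label{eq:sum}
\sum_{j\in\mathbb Z}2^{j\nu}w(2^{-j}r)\leq Cr^\nu\qquad\text{for }\nu\in I,
\end{equation}
we obtain $\|\A f\|_{\gamma,\nu}\leq C\|f\|_{\beta,\nu}$.

\emph{Surjectivity.} Take a smooth $\psi_1$, supported in $\{\frac14<|x|<4\}$ and equal to $1$ on $U$. For $f\in C^\beta(\R^d)$,
\[ L(\psi_1f)-\psi_1Lf=fL\psi_1+\alpha\iint\bigl(\psi_1(x+yv)-\psi_1(x)\bigr)\bigl(f(x+yv)-f(x)\bigr)y^{-1-\alpha}\,\ud y\,s_x(\ud v). \]
If $\|f\|_\alpha=1$, each of the two differences is $O(\min(y,1))$. Each changes by $O(\min(y,1)|x-x'|^{\alpha-1})$ when $x$ is varied, and by $O(y|v-v'|)$ when $v$ is varied. As $\gamma\leq\alpha-1$, the commutator has $C^\gamma$ norm at most $C\|f\|_\alpha$. The same is true of the drift term $|x|\,b\cdot\nabla(\psi_1f)$. With \eqref{eq:far}, this gives
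\begin{equation}\label{eq:comm}
\bigl\|\bigl(\A(\psi_1f)-\psi_1Lf\bigr)(r\,\cdot)\bigr\|_{C^\gamma(U)}\leq Cw(r)\|f\|_\alpha\qquad\text{for all }r>0.
\end{equation}
Given $g\in C^\gamma_\nu$, put
\[ f_j:=(N-L)^{-1}\bigl(\psi\,g(2^j\cdot)\bigr),\qquad Qg:=\sum_{j\in\mathbb Z}(\psi_1f_j)(2^{-j}\cdot). \]
By Lemma~\ref{lem:flat}, $Q:C^\gamma_\nu\to C^\beta_\nu$ is bounded. Interpolation between $C^\gamma$ and $C^\beta$ gives $\|f_j\|_\alpha\leq CN^{-\gamma/\alpha}2^{j\nu}\|g\|_{\gamma,\nu}$. By \eqref{eq:sum} and \eqref{eq:comm},
\[ \|(N-\A)Qg-g\|_{\gamma,\nu}\leq CN^{-\gamma/\alpha}\|g\|_{\gamma,\nu}. \]
For large $N$, a Neumann series now yields a bounded right inverse of $N-\A$.

\emph{Positivity and injectivity.} Take $\nu_1<\nu<\nu_2$ in $I$, and let $B(x):=|x|^{\nu_1}+|x|^{\nu_2}$. For large $N$ we have $(N-\A)B>0$. Let $f\in C^\beta_\nu$ satisfy $(N-\A)f\geq0$, and let $\eps>0$. Then $f+\eps B$ is positive near $0$ and near infinity, and it cannot have a negative minimum. Hence $f\geq0$. In particular $N-\A$ is injective.

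Finally, \eqref{eq:schauder} follows from $\|f\|_{\beta,\nu}\leq C\|(N-\A)f\|_{\gamma,\nu}$ and \eqref{eq:interp}. All the constants above are locally uniform in $\nu\in I$.
\end{proof}

\section{A logarithmic integral}

\begin{lemma}\label{lem:integral}
For $w=|w|e^{is}$ with $|s|\leq\pi$,
\[ \alpha\int_0^\infty\bigl(\log|1+yw|-y\operatorname{Re}w\bigr)y^{-1-\alpha}\,\ud y=\pi\cosec(\pi\alpha)\,|w|^\alpha\cos(\alpha s). \]
\end{lemma}

\begin{proof}
For $w>0$, integration by parts and Euler's integral give
\[ \alpha\int_0^\infty\bigl(\log(1+yw)-yw\bigr)y^{-1-\alpha}\,\ud y=-w^2\int_0^\infty\frac{y^{1-\alpha}}{1+yw}\,\ud y=\pi\cosec(\pi\alpha)\,w^\alpha. \]
Both sides are analytic on $\mathbb C\setminus(-\infty,0]$, so they agree there. Take real parts. The case $|s|=\pi$ follows by dominated convergence, since $|1+yw|\geq\bigl|1-y|w|\bigr|$.
\end{proof}

\end{document}
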